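\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}

\title{Beating Greedy in a Stream:\\ Submodular Maximization under Many Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For one matroid constraint, multi-pass semi-streaming algorithms maximize a monotone submodular function as well as polynomial-time algorithms can. For $p$ matroids, and more generally for $p$-matchoids, streaming algorithms have remained near the ratio $p+1$ of the greedy algorithm, while the offline ratio has recently dropped to $p/2+o(p)$. We determine on which side of this gap several standard constraint families lie. Our main results are:
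\begin{itemize}
\item A semi-streaming algorithm for $p$-matchoids with approximation ratio $p/2+o(p)$. For fixed $p$ it runs in polynomial time and makes $O(\log n/\log\log n)$ passes over an adversarially ordered stream of length $n$. The objective need not be monotone.
\item A proof that no such improvement exists for the two next larger families. Unless the number of passes times the number of stored elements is $\Omega(n)$, the ratio is at least $p$ for matroid $p$-parity, even with a cardinality objective, and at least $p+1$ for $p$-extendible systems, for every $p\ge2$. The greedy algorithm attains both bounds.
\end{itemize}
Thus, for matroid $p$-parity, multi-pass streaming is strictly weaker than polynomial time. Our algorithm is obtained through a general framework that implements, in few passes, any algorithm that examines its input through a nearly linear number of adaptive searches for single elements.
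\end{abstract}

\section{Introduction}

Maximizing a submodular function under matroid constraints has been studied since 1978, when Fisher, Nemhauser, and Wolsey~\cite{FNW} showed that the greedy algorithm is a $(p+1)$-approximation for a monotone objective and $p$ matroids. (An $\alpha$-approximation returns a solution of expected value at least $1/\alpha$ times the optimum.) For $p=1$, C\u{a}linescu, Chekuri, P\'al, and Vondr\'ak~\cite{CCPV} improved this to the optimal ratio $e/(e-1)$.

Large inputs have motivated the same questions in the data stream model, where the memory should be nearly linear in the size $k$ of a largest feasible set. The case of one matroid is now well understood. Feldman, Liu, Norouzi-Fard, Svensson, and Zenklusen~\cite{FLNSZ} showed that a constant number of passes suffices to approach $e/(e-1)$, and that one pass suffices for the ratio $3.147$. Hajiaghayi, Mittal, and Monemizadeh~\cite{HMM} recently showed that the latter ratio is almost optimal, and determined the number of passes needed for the former.

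Much less is known for several matroids. Chakrabarti and Kale~\cite{CK} obtained the ratio $p+1+\eps$ in multiple passes. Huang, Thiery, and Ward~\cite{HTW} obtained it for the more general $p$-matchoids in $O(p/\eps)$ passes, and \cite{FLNSZ} reduced the number of passes for randomly ordered streams. We know of no semi-streaming algorithm with polylogarithmically many passes and a ratio below $(1-o(1))p$. Offline, in contrast, Feldman and Ward~\cite{FW} reached $0.819p+o(p)$ for general non-negative submodular objectives, and Singer and Thiery~\cite{ST26} reached $p/2+o(p)$ for monotone ones. This raises the question of whether the message of~\cite{FLNSZ}, that a few passes are as good as random access, survives beyond one matroid. Our first result shows that the greedy barrier can be broken in a stream.

\begin{theorem}\label{thm:main}
For every fixed $p\ge2$ and every $\lambda\in[3,n]$, there is a randomized polynomial-time streaming algorithm for maximizing a non-negative (not necessarily monotone) submodular function subject to a $p$-matchoid constraint of rank $k$ that has approximation ratio
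\[
\frac p2+O\big(p^{2/3}\log^{1/3}p\big)\enspace,
\]
makes $O(p^{1/3}\log n/\log\lambda)$ passes, and stores $p^{O(p^3)}\cdot(\lambda+\log n)\cdot k\log(k+1)$ elements.
\end{theorem}

Choosing $\lambda=\Theta(\log n)$ gives a semi-streaming algorithm with $O(\log n/\log\log n)$ passes. Choosing $\lambda=n^\delta$ gives $O(1/\delta)$ passes at the cost of a factor $n^\delta$ in memory. The ratio matches the leading term of~\cite{ST26}. For non-monotone objectives and $p$-matchoids, it is better than the offline ratio of~\cite{FW}.

Every $p$-matchoid is a matroid $p$-parity constraint, and every such constraint is a $p$-extendible system. Offline local search is usually indifferent to the first of these generalizations. The result of~\cite{FW} holds for matroid $p$-parity, and so does the $(p/2+\eps)$-approximation of Lee, Sviridenko, and Vondr\'ak~\cite{LSV13} for the cardinality objective. Our second result shows that the distinction matters in a stream.

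\begin{theorem}\label{thm:lower}
Fix $p\ge2$, and consider a randomized algorithm that makes $t$ passes and stores at most $m$ elements at a time, where $tm=o(n)$. Its running time and additional memory may be unbounded. Then its approximation ratio is
\begin{enumerate}
\item[(a)] at least $p-o(1)$ for finding a largest feasible set of a matroid $p$-parity constraint, and
\item[(b)] at least $p+1-o(1)$ for maximizing a monotone submodular function over a $p$-extendible system.
\end{enumerate}
\end{theorem}

Both bounds are tight. Any maximal feasible set, which can be found in one pass, attains~(a). The decreasing-threshold greedy algorithm~\cite{BV} gets arbitrarily close to~(b) in logarithmically many passes.

We point out what remains open. Theorem~\ref{thm:main} is an asymptotic statement: it improves on $p+1$ only for very large $p$, and in particular it does not improve the multi-pass ratio $3+\eps$ for matchings. Its memory is exponential in a power of $p$. We also do not claim that $1/2$ is the best leading constant.

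\subsection{Our Technique}

\paragraph{Replacing one element by many.}
The greedy algorithm loses a factor of $p$ when each chosen element blocks $p$ optimal elements that nothing else blocks. In this situation one chosen element can be replaced by many. We lower a threshold on the marginal values and perform such replacements at every threshold. Afterwards, almost every valuable optimal element is blocked twice, which halves the ratio. The idea of performing swaps in decreasing order of value is due to Singer and Thiery~\cite{ST25,ST26}. Our counting argument is a variant of an exchange lemma of Feldman and Ward~\cite{FW}, adapted to a solution that keeps changing while its elements are examined.

\paragraph{Finding a replacement.}
Offline, replacements are found by enumerating small sets. A streaming algorithm cannot do this. Indeed, the proof of Theorem~\ref{thm:lower} shows that it may be unable to find even one compatible \emph{pair}. We therefore build a replacement one element at a time, and must cope with a wrong element spoiling the right ones. It can do so in three ways.
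\begin{itemize}
\item It can block them in a matroid. We branch over the matroid in which this happens, following the representative sets of Huang and Ward~\cite{HW}. This is the step that is impossible for matroid parity.
\item It can lower their marginal values. In the analysis we add the elements of each failed search to the set against which marginal values are measured. This costs only $o(p)$ times the value of the solution.
\item If the objective is not monotone, adding these elements can destroy the value of the optimum. We therefore collect many alternatives in each step, so that the analysis can choose all of them from one sparse random set.
\end{itemize}

\paragraph{From searches to passes.}
The resulting algorithm is highly sequential, but it performs only nearly linearly many searches for single elements. We run it on a weighted sample, increase the weight of every element that would have changed the run, and repeat. This is Clarkson's reweighting method~\cite{Clarkson}, which Assadi~\cite{Assadi} used for matchings in streams. That it suffices for most optimal elements to leave the run unchanged was observed by Barbosa, Ene, Nguyen, and Ward~\cite{BENW} in the MapReduce model.

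\subsection{Additional Related Work}

Single-pass algorithms with ratio $O(p)$ for $p$-matchoids appear in~\cite{CGQ,FKK}, and a multi-pass algorithm for non-monotone objectives appears in~\cite{HTW}. Feldman, Norouzi-Fard, Svensson, and Zenklusen~\cite{FNSZ} proved that a single-pass algorithm with ratio $o(p/\log p)$ needs memory exponential in $p$. See~\cite{HMY} for single-pass submodular matching, and~\cite{BFLS} for random-order streams.

Offline, Lee, Sviridenko, and Vondr\'ak~\cite{LSV10} obtained the ratio $p+\eps$ for $p\ge2$ matroids and a monotone objective. Lee, Svensson, and Thiery~\cite{LST} showed that a ratio of $\Omega(p)$ is unavoidable in polynomial time under a standard complexity assumption. A very recent preprint~\cite{Settling} concerns the exact offline approximability for linear objectives; we do not use it, and have not tried to match it in a stream.

\paragraph{Outline of the paper.}
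Section~\ref{sec:prelim} contains definitions. Section~\ref{sec:framework} presents the framework, and Section~\ref{sec:local} presents the algorithm that we plug into it to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, which can be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Statement}

\paragraph{Submodular Functions.}
Let $\cN$ be a ground set of $n$ elements, and let $f\colon2^\cN\to\mathbb R_{\ge0}$. We write $f(B\mid S)=f(S\cup B)-f(S)$ and $f(u\mid S)=f(\{u\}\mid S)$. The function $f$ is \emph{submodular} if $f(u\mid S)\ge f(u\mid T)$ whenever $S\subseteq T$ and $u\notin T$. It is \emph{monotone} if all these marginal values are non-negative.

\paragraph{Matchoids.}
A \emph{$p$-matchoid} is given by matroids $M_i$ on ground sets $\cN_i\subseteq\cN$, where each element of $\cN$ lies in at least one and at most $p$ of the sets $\cN_i$. A set $S$ is \emph{feasible} if $S\cap\cN_i$ is independent in $M_i$ for every $i$. The \emph{rank} $k$ is the largest size of a feasible set. We ignore elements $u$ for which $\{u\}$ is infeasible. The goal is to find a feasible set maximizing $f$, and $\OPT$ denotes the optimal value.

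\paragraph{More General Constraints.}
In a \emph{matroid $p$-parity} constraint, the elements of $\cN$ are disjoint sets of at most $p$ \emph{points} of one matroid, and a set is feasible if its union is independent. A down-closed family is \emph{$p$-extendible} if, whenever $B$ is feasible, $A\subseteq B$, $u\notin B$ and $A\cup\{u\}$ is feasible, there is $Y\subseteq B\setminus A$ with $|Y|\le p$ such that $(B\setminus Y)\cup\{u\}$ is feasible.

\subsection{Data Stream Model}

We use the model of~\cite{FLNSZ}. In each pass all elements arrive once, in adversarial order. An element can be stored only when it arrives, and we count the arriving element as stored. The value oracle and the independence oracles accept only sets of stored elements (or of their points), and the output must consist of stored elements. Every element carries a distinct identifier and the indices of the matroids that contain it. The \emph{first} element of a set is the one with the smallest identifier.

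\subsection{Additional Notation and Definitions}

We write $S+u$ and $S-u$ for adding and removing an element, and $\Span_i$ for the span in $M_i$. If $S$ is ordered, then $S_{<u}$ is the set of its elements preceding $u$. By submodularity, every $S'\subseteq S$ obeys
\begin{equation}\label{eq:chain}
f(S')\ge f(\varnothing)+\sum_{u\in S'}f(u\mid S_{<u})\enspace,
\end{equation}
with equality for $S'=S$. We also need the following known lemma.

\begin{lemma}[Lemma 2.2 of~\cite{BFNS}]\label{lem:bfns}
Let $g$ be a non-negative submodular function, and let $R$ be a random set containing each element with probability at most $\rho$, not necessarily independently. Then $\bE[g(R)]\ge(1-\rho)\,g(\varnothing)$.
\end{lemma}

\section{Framework for Multi-pass Algorithms}\label{sec:framework}

A \emph{search algorithm} is a deterministic algorithm that is run on a set $V\subseteq\cN$ and accesses $V$ only through \emph{searches}. A search specifies a condition on a single element. Its answer is the first element of $V$ satisfying the condition, or ``none''. The condition is determined by the previous answers and by parameters that do not depend on $V$. It must be testable on an element $u$ using oracle calls that involve only $u$ and previous answers. The output $T(V)$ consists of answers.

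\begin{proposition}\label{prop:framework}
Suppose that, on every $V\subseteq\cN$, a search algorithm makes at most $Q$ searches and outputs a feasible set $T(V)$ such that $\alpha f(T(V))\ge f(O)-\eta$ for every feasible $O\subseteq V$. Then, for every $\eps\in(0,1/2)$ and $\lambda\ge3$, there is a streaming algorithm that makes $R=\lceil\ln n/(\eps\ln\lambda)\rceil$ passes, stores $O(RQ+\lambda Q/\eps)$ elements, and outputs a feasible set $T$ with $\alpha\,\bE[f(T)]\ge(1-2\eps)\OPT-\eta$.
\end{proposition}

We say that $u\in\cN$ \emph{disturbs} $V$ if, in some search of the run on $V$, the element $u$ satisfies the condition and the answer is either ``none'' or an element with a larger identifier than $u$. This can be tested by replaying the run from its stored answers.

\begin{observation}\label{obs:disturb}
If no element of $Y$ disturbs $V$, then the runs on $V$ and on $V\cup Y$ are identical. If $u$ disturbs $V$, then $u\notin V$, and $u$ is an answer in the run on $V+u$.
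\end{observation}
\begin{proof}
Two runs pose the same search as long as all previous answers agree. The first claim follows by induction on the searches. For the second, an element of $V$ cannot disturb $V$ by the definition of an answer, and the runs on $V$ and $V+u$ agree until the first search that $u$ disturbs. The answer to this search in $V+u$ is $u$.
\end{proof}

The streaming algorithm appears as Algorithm~\ref{alg:framework}. Each round takes one pass: the weight of an arriving element is computed from the stored answers, and each draw is made by its own weighted reservoir sampler.

\begin{algorithm}[ht]
\caption{\textsc{Reweighting}$(\eps,\lambda)$}\label{alg:framework}
\begin{algorithmic}[1]
\For{$t=1$ \textbf{to} $R$}
\State Give each $u$ the weight $\lambda^{d}$, where $d$ is the number of sets $V_1,\dots,V_{t-1}$ that $u$ disturbs.
\State Let $V_t$ consist of $m=\lceil\lambda Q/\eps\rceil$ independent draws, proportional to the weights.
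\State Run the search algorithm on $V_t$. Keep its answers, and discard the rest of $V_t$.
\EndFor
\State \Return the best of $T(V_1),\dots,T(V_R)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:rare}
In expectation, each element disturbs at most $2\eps R$ of the sets $V_1,\dots,V_R$.
\end{lemma}
\begin{proof}
We use the standard symmetry argument~\cite{GW}. Fix the rounds before round $t$, and make $m+1$ draws. Call a draw \emph{critical} if it disturbs the set of the other draws. By Observation~\ref{obs:disturb}, a critical draw differs from all the other draws and is an answer in the run on all $m+1$ draws. Hence at most $Q$ draws are critical, and the last draw is critical with probability at most $Q/(m+1)$. In other words, the elements disturbing $V_t$ carry at most a $Q/(m+1)$ fraction of the total weight in expectation.

Each round therefore multiplies the expected total weight by at most $1+\lambda Q/(m+1)\le1+\eps$. If $d(u)$ is the number of sets that $u$ disturbs, then Jensen's inequality gives $\lambda^{\bE[d(u)]}\le\bE[\lambda^{d(u)}]\le ne^{\eps R}$. Thus $\bE[d(u)]\le(\ln n+\eps R)/\ln\lambda\le2\eps R$.
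\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:framework}]
The bounds on passes and memory are immediate. Let $O$ be an optimal solution, ordered arbitrarily. Its optimality implies $f(o\mid O_{<o})\ge f(o\mid O-o)\ge0$ for every $o\in O$. Let $O_t$ be the set of elements of $O$ that do not disturb $V_t$. By Observation~\ref{obs:disturb}, $T(V_t)=T(V_t\cup O_t)$, and so $\alpha f(T(V_t))\ge f(O_t)-\eta$. Moreover,
\[
\frac1R\sum_{t=1}^R\bE[f(O_t)]\ge f(\varnothing)+(1-2\eps)\sum_{o\in O}f(o\mid O_{<o})\ge(1-2\eps)\OPT\enspace,
\]
where the first inequality follows from~\eqref{eq:chain} and Lemma~\ref{lem:rare}.
\end{proof}

\section{Local Search for Matchoid Constraints}\label{sec:local}

In this section we design the search algorithm behind Theorem~\ref{thm:main}. Let $q\ge10$ be an integer, and let $\eps=1/q$. Let $\mu=\max_{u\in\cN}f(u\mid\varnothing)$, and note that $\mu\le\OPT$. We assume $\mu>0$, since otherwise $\varnothing$ is optimal. For every integer $j$, let $\tau_j=\mu(1+\eps)^{-j}$. Let $J$ be the smallest integer with $k\tau_J\le\eps\mu$, so that $J=O(q\log(qk))$.

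\begin{proposition}\label{prop:local}
There is a search algorithm that makes $O\big(qJk\cdot(q^4p^{p^2+1})^{q^2}\big)$ searches and, on every $V\subseteq\cN$, outputs a feasible set $T$ such that every feasible $O\subseteq V$ obeys
\[
(1-2\eps)f(O)\le\frac{\gamma}{1-\eps}\cdot f(T)+\eps\mu\enspace,\qquad\text{where }\gamma=\frac p2+5\eps p+4q^2\ln q\enspace.
\]
\end{proposition}

\subsection{The algorithm}

The algorithm maintains $q$ feasible sets $T^1,\dots,T^q$. Keeping several disjoint solutions is a known way to handle non-monotone objectives~\cite{FHK}. For each $c$, it also maintains the set $A^c$ of all elements ever inserted into $T^c$, ordered by time of insertion. An element $u\in A^c$ has the \emph{weight} $w(u)=f(u\mid A^c_{<u})$, which never changes. An element of $V$ is \emph{fresh} if it belongs to no $A^c$. Only fresh elements are inserted, so the sets $A^c$ are disjoint.

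The algorithm appears as Algorithm~\ref{alg:main}. We call iteration $j$ of its outer loop \emph{level} $j$.

\begin{algorithm}[ht]
\caption{\textsc{Local Search for a Matchoid}}\label{alg:main}
\begin{algorithmic}[1]
\State Set $T^c\gets\varnothing$ and $A^c\gets\varnothing$ for $c=1,\dots,q$.
\For{$j=0$ \textbf{to} $J$}
\For{$c=1$ \textbf{to} $q$}
\For{every $s$ that was in $T^c$ at the beginning of level $j$}\label{line:sweep}
\If{$\tau_j\ge\eps w(s)$ \textbf{and} \textsc{Extend}$(T^c,A^c,s,\tau_j,\varnothing)$ returns a set $B$}
\State Set $T^c\gets(T^c-s)\cup B$, and append $B$ to $A^c$.
\EndIf
\EndFor
\While{some fresh $u$ has $f(u\mid A^c)\ge\tau_j$ and $T^c+u$ feasible}\label{line:greedy}
\State Add the first such $u$ to $T^c$, and append it to $A^c$.
\EndWhile
\EndFor
\EndFor
\State \Return the best of $T^1,\dots,T^q$.
\end{algorithmic}
\end{algorithm}

The procedure \textsc{Extend} (Algorithm~\ref{alg:extend}) looks for an ordered set $B$ that can replace $s$ and is worth at least $w(s)/\eps$. Its candidates for the next element of $B$ come from the procedure \textsc{Represent} (Algorithm~\ref{alg:represent}). The latter takes a feasible set $X$, a set $W$ disjoint from $X$, and one set $Z_i$ for each matroid. The sets $Z_i$ are empty unless specified. The set $W$ is only described by a condition, and is never stored.

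\begin{algorithm}[ht]
\caption{\textsc{Extend}$(T,A,s,\tau,B)$}\label{alg:extend}
\begin{algorithmic}[1]
\If{$f(B\mid A)\ge w(s)/\eps$} \Return $B$.
\EndIf
\State Let $W$ be the set of fresh elements $u\notin B$ with $f(u\mid A\cup B)\ge\tau$, and let $L\gets\varnothing$.
\For{$q^4$ repetitions}
\State Run \textsc{Represent}$((T-s)\cup B,\,W\setminus L)$, and then add all reported elements to $L$.
\EndFor
\For{every $g\in L$}
\If{\textsc{Extend}$(T,A,s,\tau,B+g)$ returns a set} \Return this set.
\EndIf
\EndFor
\State Indicate failure.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Represent}$(X,W,(Z_i)_i)$}\label{alg:represent}
\begin{algorithmic}[1]
\State Search for the first $g\in W$ such that $g\notin\Span_i((X\cap\cN_i)\cup Z_i)$ for every $i$ with $g\in\cN_i$.
\If{$g$ exists}
\State Report $g$.
\If{$\sum_i|Z_i|<p^2$}
\For{every $i$ with $g\in\cN_i$} recurse with $Z_i+g$ in place of $Z_i$.
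\EndFor
\EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:main}}

Every element $g$ reported by \textsc{Represent} has $X+g$ feasible, so all the sets $T^c$ remain feasible. Every element inserted at level $j$ has weight at least $\tau_j$, and stays in its solution until the level ends.

Let us count the searches. The recursion of \textsc{Represent} has depth at most $p^2$ and branching at most $p$, so it makes at most $p^{p^2+1}$ searches. In \textsc{Extend}, each element of $B$ contributes at least $\tau\ge\eps w(s)$ to $f(B\mid A)$. Hence a call that does not return immediately has
\begin{equation}\label{eq:depth}
|B|<\frac{w(s)}{\eps\tau}\le q^2\enspace.
\end{equation}
A call from Algorithm~\ref{alg:main} therefore makes $O((q^4p^{p^2+1})^{q^2})$ searches. For each level and solution there are at most $k$ such calls, and at most $k+1$ searches on Line~\ref{line:greedy}. This proves the bound on the number of searches in Proposition~\ref{prop:local}.

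We now show that removals lose little value. Let $w^*=\max_c w(A^c)$.

\begin{observation}\label{obs:value}
The output $T$ obeys $f(T)\ge f(\varnothing)+(1-\eps)w^*$.
\end{observation}
\begin{proof}
Every $s\in A^c\setminus T^c$ was replaced by a subset of $A^c$ of weight at least $w(s)/\eps$, and these subsets are disjoint. Hence $w(T^c)\ge(1-\eps)w(A^c)$. The claim follows from~\eqref{eq:chain}.
\end{proof}

The next lemma is a form of the construction of~\cite{HW}. It says that a suitable element can be found without knowing the set $Y$ with which it has to be compatible.

\begin{lemma}\label{lem:represent}
Let $Y$ be a set of fewer than $p$ elements that is disjoint from $X$, and suppose that $(X\cup Y)+o$ is feasible for some $o\in W\setminus Y$. Then \textsc{Represent}$(X,W)$ reports an element $g\notin Y$ such that $(X\cup Y)+g$ is feasible.
\end{lemma}
\begin{proof}
Let $H_i=\Span_i((X\cup Y)\cap\cN_i)$. Call a recursive call \emph{good} if $Z_i\subseteq H_i$ for every $i$. The initial call is good. By construction, $Z_i$ is disjoint from $X$, and $(X\cap\cN_i)\cup Z_i$ is independent. So a good call has $|Z_i|\le|Y\cap\cN_i|$ for all $i$, and thus $\sum_i|Z_i|\le p|Y|<p^2$.

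Consider a good call of maximum depth. Since $o\notin H_i$ for every $i$ with $o\in\cN_i$, the element $o$ satisfies the condition of its search, and some $g$ is reported. If $g\in H_i$ for some $i$, then the call with $Z_i+g$ is made and is good, which contradicts the maximality. Hence $g$ lies in no $H_i$, which is the claim.
\end{proof}

Using this lemma, we can extract a certificate from a failed call to \textsc{Extend}. From now on, $C$ denotes a random set that contains each element of $\cN$ independently with probability $\eps$. It is used only in the analysis.

\begin{lemma}\label{lem:failure}
Suppose that \textsc{Extend}$(T,A,s,\tau,\varnothing)$ fails, where $\tau\ge\eps w(s)$. Let $G$ be a set of at most $p$ fresh elements such that $(T-s)\cup G$ is feasible. Then one can choose, as a function of $C$, an ordered set $B\subseteq C\cup G$ such that
\begin{enumerate}
\item[(i)] $f(B\mid A)<w(s)/\eps$, and $f(g\mid A\cup B_{<g})\ge\tau$ for every $g\in B$; and
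\item[(ii)] the expected number of elements $o\in G\setminus B$ with $f(o\mid A\cup B)\ge\tau$ is at most $\frac{w(s)}{\eps\tau}+\eps p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We walk down the recursion tree of \textsc{Extend}. Throughout the walk we maintain the argument $B$ of the current call and a set $G'\subseteq G\setminus B$ such that $|G\setminus G'|=|B|$ and $(T-s)\cup B\cup G'$ is feasible. Initially $B=\varnothing$ and $G'=G$. Since the procedure failed, the whole tree was explored, and every call in it satisfies~(i) and~\eqref{eq:depth}.

If no $o\in G'$ has $f(o\mid A\cup B)\ge\tau$, we stop. The number of elements counted in~(ii) is then at most $|G\setminus G'|=|B|<w(s)/(\eps\tau)$.

Otherwise, take the first such $o$, and let $Y=G'-o$. Note that $o\in W$. We want to choose an element $g\in L\setminus Y$ for which $(T-s)\cup B\cup Y+g$ is feasible. If $o\in L$, we choose $g=o$. If $o\notin L$, then Lemma~\ref{lem:represent} applies to each of the $q^4$ repetitions, and yields $q^4$ distinct suitable elements. We \emph{inspect} $q^2$ of them that were not inspected earlier in the walk, and choose one that lies in $C$. If none does, we give up and keep the current $B$. Once $g$ is chosen, the walk continues with $B+g$ and $G'=Y$.

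By~\eqref{eq:depth}, each step is preceded by fewer than $q^2$ steps, so enough uninspected elements are always available. The walk depends on $C$ only through the inspected elements. Hence it gives up with probability at most $q^2(1-\eps)^{q^2}\le q^2e^{-q}\le\eps$, where the last inequality holds because $q\ge10$. In that event, the number of elements counted in~(ii) is at most $|G|\le p$.
\end{proof}

Different elements are examined on Line~\ref{line:sweep} against different solutions. The following exchange lemma allows for this.

\begin{lemma}\label{lem:exchange}
In a matroid, let $O$ be an independent set, let $U$ be disjoint from $O$, and let $K\subseteq U$. For each $s\in K$, let $T_s$ be an independent set with $K\subseteq T_s\subseteq U$. Then there are a set $F\subseteq O$ and an injection $\pi\colon O\setminus F\to U$ such that
\begin{enumerate}
\item[(i)] $T\cup F$ is independent for every independent $T\subseteq U$; and
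\item[(ii)] $(T_s-s)\cup F+o$ is independent whenever $\pi(o)=s\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be a maximal subset of $O$ with $\rank(U\cup F)=\rank(U)+|F|$. Then (i) holds, and $O\subseteq\Span(U\cup F)$. For $s\in K$, let $H_s=\Span((T_s-s)\cup F)$. By~(i), $s\notin H_s$.

Form a bipartite graph in which each $o\in O\setminus F$ is adjacent to all of $U\setminus K$, and to those $s\in K$ for which $o\notin H_s$. Any matching that covers $O\setminus F$ satisfies~(ii), so it suffices to verify Hall's condition. Let $Y\subseteq O\setminus F$ be non-empty, and let $K'\subseteq K$ be the set of elements with no neighbor in $Y$. For every $s\in K'$, the flat $H_s$ contains $Y\cup F\cup(K'-s)$ but not $s$. So no circuit of $Y\cup F\cup K'$ meets $K'$. Since $Y\cup F$ is independent, $Y\cup F\cup K'$ is independent as well. It is contained in $\Span(U\cup F)$, and therefore $|Y|+|K'|\le|U|$, which is Hall's condition.
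\end{proof}

We are now ready to compare the solutions with a feasible set $O\subseteq V$. Fix an index $c$, and let $A^c$ denote the final value of this set. For each level $j$, let $U_j$ be the set of elements that are in $T^c$ at some moment of the level, and let $K_j$ be the set of those that are in $T^c$ throughout it. For $s\in K_j$, let $T_{j,s}$ and $A_{j,s}$ be the values of $T^c$ and $A^c$ when $s$ is considered on Line~\ref{line:sweep} at level $j$. Finally, let $O_j$ be the set of elements of $O$ that are still fresh when level $j$ ends.

For every $i$, apply Lemma~\ref{lem:exchange} to $M_i$ and to the intersections of $O_j$, $U_j$, $K_j$ and $T_{j,s}$ with $\cN_i$. Denote the result by $F_i$ and $\pi_i$. For each $i$ with $o\in(O_j\cap\cN_i)\setminus F_i$, we say that $o$ sends a \emph{charge} to $\pi_i(o)$. Each element of $U_j$ receives at most $p$ charges. For $s\in K_j$, let $G_{j,s}$ be the set of elements that send exactly one charge, and send it to $s$.

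\begin{observation}\label{obs:single}
For every $s\in K_j$, we have $|G_{j,s}|\le p$, and $(T_{j,s}-s)\cup G_{j,s}$ is feasible.
\end{observation}
\begin{proof}
The element $s$ receives at most $p$ charges. For each $i$, the set $G_{j,s}\cap\cN_i$ is contained in $F_i\cup\pi_i^{-1}(s)$, so independence in $M_i$ follows from Lemma~\ref{lem:exchange}.
\end{proof}

Call a pair $(j,s)$ \emph{tested} if $s\in K_j$ and $\tau_j\ge\eps w(s)$. For such a pair, \textsc{Extend} was called and failed. Let $B_{j,s}$ be the set given by Lemma~\ref{lem:failure} for $G=G_{j,s}$, using the same random set $C$ for all pairs. We measure the marginal values of $O$ with respect to
\[
Z^c=A^c\cup\bigcup_{(j,s)\text{ tested}}B_{j,s}\enspace.
\]
Let $D_j=\{o\in O\setminus Z^c: f(o\mid Z^c)\ge\tau_j\}$, and let $a_j$ be the total number of elements inserted into the $q$ solutions in levels $0,\dots,j$. The factor $1/2$ in the next lemma is the source of our improvement.

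\begin{lemma}\label{lem:count}
For every level $j$,
\[
|D_j|\le a_j+\frac p2\,|K_j|+p\,|U_j\setminus K_j|+\sum_{s\in K_j}|D_j\cap G_{j,s}|\enspace.
\]
\end{lemma}
\begin{proof}
At most $a_j$ elements of $D_j$ lie outside $O_j$. Every $o\in D_j\cap O_j$ sends a charge. Otherwise, by Lemma~\ref{lem:exchange}(i), it could be added to $T^c$ when the loop on Line~\ref{line:greedy} ends at level $j$. As $o$ is then fresh and its marginal value is at least $f(o\mid Z^c)\ge\tau_j$, the loop would not have ended.

At most $p|U_j\setminus K_j|$ elements send a charge to $U_j\setminus K_j$. At most $p|K_j|/2$ elements send two or more charges to $K_j$. Every remaining element belongs to some $G_{j,s}$.
\end{proof}

\begin{lemma}\label{lem:sum}
$\bE[f(Z^c\cup O)]\le f(\varnothing)+\gamma w^*+\eps\mu$, where the expectation is over $C$.
\end{lemma}
\begin{proof}
If $s$ was inserted at level $i$, then a tested pair $(j,s)$ has $\eps w(s)\le\tau_j\le\tau_i\le w(s)$. Thus, $s$ belongs to at most $\ell=3q\ln q\ge1+\log_{1+\eps}q$ tested pairs.

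We first bound $f(Z^c)$. For every set $S\supseteq A^c$ and tested pair $(j,s)$, writing $B=B_{j,s}$,
\[
f(B\mid S)=\sum_{g\in B\setminus S}f(g\mid S\cup B_{<g})\le\sum_{g\in B}f(g\mid A_{j,s}\cup B_{<g})=f(B\mid A_{j,s})\le q\,w(s)\enspace,
\]
where the first inequality follows from submodularity and the positivity of the terms on its right side, and the second from Lemma~\ref{lem:failure}(i). Adding the sets $B_{j,s}$ to $A^c$ one at a time yields
\begin{equation}\label{eq:Z}
f(Z^c)\le f(\varnothing)+(1+\ell q)\,w(A^c)\enspace.
\end{equation}

Next, let $\Delta_j=\tau_{j-1}-\tau_j=\eps\tau_j$. Every $o\in O\setminus Z^c$ has $f(o\mid Z^c)\le\mu=\tau_0$, and so $f(o\mid Z^c)\le\tau_J+\sum_{j\le J:\,o\in D_j}\Delta_j$, where $j$ ranges over the levels. By submodularity and the choice of $J$,
\begin{equation}\label{eq:O}
f(O\mid Z^c)\le\eps\mu+\sum_{j=0}^J\Delta_j|D_j|\enspace.
\end{equation}
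We plug Lemma~\ref{lem:count} into~\eqref{eq:O}, and bound the contribution of an element $s$ inserted at level $i$ to each of the four resulting sums. Recall that $w(s)\ge\tau_i$.
\begin{itemize}
\item Through the terms $a_j$, it contributes at most $\sum_{j\ge i}\Delta_j\le\tau_{i-1}\le2w(s)$. Over all $q$ solutions, this gives at most $2qw^*$. Only elements of $A^c$ contribute to the other three sums.
\item Through the terms $\frac p2|K_j|$, it contributes at most $\frac p2\sum_{j>i}\Delta_j\le\frac p2w(s)$.
\item It lies in $U_j\setminus K_j$ only at the levels of its insertion and removal. Through these terms it contributes at most $2p\Delta_i\le2\eps p\,w(s)$.
\item For the terms $|D_j\cap G_{j,s}|$, consider first the levels with $\tau_j<\eps w(s)$. Their values $\Delta_j$ sum to at most $(1+\eps)\eps w(s)$, so they contribute at most $2\eps p\,w(s)$. At the other levels $(j,s)$ is tested. Since $A_{j,s}\cup B_{j,s}\subseteq Z^c$, every element of $D_j\cap G_{j,s}$ is counted in Lemma~\ref{lem:failure}(ii). The expected contribution of such a level is thus at most $w(s)+\eps p\Delta_j$, for a total of at most $(\ell+\eps p)w(s)$.
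\end{itemize}
Combining these bounds with~\eqref{eq:Z} and~\eqref{eq:O}, we get
\[
\bE[f(Z^c\cup O)]\le f(\varnothing)+\Big(\frac p2+5\eps p+\ell q+\ell+2q+1\Big)w^*+\eps\mu\enspace.
\]
The lemma follows because $\ell q=3q^2\ln q$ and, for $q\ge10$, $\ell+2q+1\le q^2\ln q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
It remains to prove the approximation guarantee. Choose $c$ uniformly at random, independently of $C$. We have $Z^c\setminus O\subseteq A^c\cup C$, and the sets $A^1,\dots,A^q$ are disjoint. Hence each element lies in $Z^c\setminus O$ with probability at most $2\eps$. Therefore,
\[
(1-2\eps)f(O)\le\bE[f(Z^c\cup O)]\le f(\varnothing)+\gamma w^*+\eps\mu\le\frac{\gamma}{1-\eps}\cdot f(T)+\eps\mu\enspace,
\]
where the first inequality is Lemma~\ref{lem:bfns} for $g(S)=f(S\cup O)$, the second follows from Lemma~\ref{lem:sum}, and the last follows from Observation~\ref{obs:value}, $\gamma\ge1$ and $f(\varnothing)\ge0$.
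\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a preliminary pass we compute $n$, $\mu$ and a maximal feasible set $S$. It is well known that $|S|\le k\le p|S|$, and our arguments use $k$ only as an upper bound on the size of feasible sets. So we may use $p|S|$ in its place.

Let $q=\max\{10,\lceil(p/\ln p)^{1/3}\rceil\}$. Then Proposition~\ref{prop:local} gives a search algorithm with $Q=p^{O(p^3)}k\log(k+1)$ searches. It satisfies the assumption of Proposition~\ref{prop:framework} with
\[
\alpha=\frac{\gamma}{(1-\eps)(1-2\eps)}\qquad\text{and}\qquad\eta=\frac{\eps\mu}{1-2\eps}\le2\eps\cdot\OPT\enspace.
\]
Applying that proposition with the same $\eps$ gives the claimed numbers of passes and stored elements, and the approximation ratio
\[
\frac{\alpha}{1-4\eps}\le\frac{\gamma}{1-7\eps}=\frac p2+O\Big(\frac pq+q^2\log q\Big)=\frac p2+O\big(p^{2/3}\log^{1/3}p\big)\enspace.
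\]
For fixed $p$, a run of the search algorithm can be executed or replayed in polynomial time, using $O(Q)$ words in addition to the sample.
\end{proof}

\section{Lower Bounds for More General Constraints}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Both constructions plant a set that cannot be noticed unless two of its elements are stored together. This is in the spirit of the oracle lower bound for matroid parity~\cite{JK} and of the streaming lower bounds in~\cite{HKMY}.

\begin{lemma}\label{lem:hide}
Consider a fixed instance $I_0$ with optimal value $1$, and a random instance $I$ on the same ground set with optimal value at most $p+1$. Suppose that $I$ comes with a set $\Sigma$ such that
\begin{enumerate}
\item[(i)] each pair of distinct elements is contained in $\Sigma$ with probability at most $(p+1)^2/n^2$; and
\item[(ii)] the oracles of $I$ and $I_0$ agree on all queries involving at most one element of $\Sigma$.
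\end{enumerate}
Then an algorithm that makes $t$ passes in a fixed order and stores at most $m$ elements at a time obtains expected value at most $1+(p+1)^3tm/n$ on $I$.
\end{lemma}
\begin{proof}
Fix the random bits of the algorithm, and run it on $I_0$. Each arrival creates at most $m$ new pairs of simultaneously stored elements, so there are at most $tnm$ such pairs. By~(i), one of them is contained in $\Sigma$ with probability at most $(p+1)^2tm/n$. If none is, then by~(ii) the run on $I$ is identical to the run on $I_0$. Its output then contains at most one element of $\Sigma$, and has value at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We use the following standard construction~\cite{Helgason}. Let $r$ be an integer-valued monotone submodular function on $\cN$ with $r(\varnothing)=0$ and $r(\{u\})=p$ for all $u$. Give each element $p$ points, and let $P(X)$ be the set of points of $X\subseteq\cN$. Then
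\[
\rank(Y)=\min_{X\subseteq\cN}\big\{r(X)+|Y\setminus P(X)|\big\}
\]
is the rank function of a matroid on $P(\cN)$, and $\rank(P(X))=r(X)$. In the resulting $p$-parity constraint, $X$ is feasible if and only if $r(X)=p|X|$. For $Y\subseteq P(S)$, the minimum is attained by a subset of $S$. So queries about the points of $S$ depend only on the values of $r$ on subsets of $S$.

Let $\Sigma$ be a uniformly random set of $p$ elements. If $X$ has $a$ elements in $\Sigma$ and $b$ elements outside it, let $r(X)=h(a,b)$, where $h(0,0)=0$,
\[
h(a,b)=p^2-(p-a)\max\{p-b,0\}\ \text{ for }a\ge1\enspace,\qquad h(0,b)=h(1,b-1)\ \text{ for }b\ge1\enspace.
\]
The marginal values of $r$ at such a set are as follows.
\begin{itemize}
\item If $a=0$, every new element has marginal value $p$ for $b=0$, $p-1$ for $1\le b\le p$, and $0$ for $b>p$.
\item If $a\ge1$, a new element of $\Sigma$ has marginal value $\max\{p-b,0\}$. A new element outside $\Sigma$ has marginal value $p-a$ for $b<p$, and $0$ otherwise.
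\end{itemize}
These values are non-negative, and non-increasing in both $a$ and $b$. Hence $r$ is monotone and submodular, and it defines an instance $I$. Since $r(\Sigma)=p^2$, the set $\Sigma$ is feasible. An element outside $\Sigma$ has marginal value less than $p$ with respect to every non-empty set, so it is feasible only by itself. Thus, the optimal value of $I$ is $p$.

Let $I_0$ be defined in the same way from $r_0(X)=h(0,|X|)$. Its optimal value is $1$. Because $h(1,b-1)=h(0,b)$, the functions $r$ and $r_0$ agree on every set with at most one element of $\Sigma$. The claim now follows from Lemma~\ref{lem:hide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $n$ be divisible by $p+1$, and split $\cN$ into $p+1$ classes of equal size. Let $f(S)$ be the number of classes that $S$ intersects. In $I_0$, the feasible sets are those that have at most two elements and lie within one class. Let $\Sigma$ contain one uniformly random element of each class, chosen independently. In $I$, the subsets of $\Sigma$ are feasible as well. The optimal values are $1$ and $p+1$, respectively, and the assumptions of Lemma~\ref{lem:hide} hold.

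It remains to check that both systems are $p$-extendible. Let $A$, $B$ and $u$ be as in the definition. If $|B\setminus A|\le p$, we can take $Y=B\setminus A$. Since $p\ge2$, the only other case is $A=\varnothing$ and $B=\Sigma$ in $I$. There we let $Y$ consist of the $p$ elements of $\Sigma$ outside the class of $u$. The set $(B\setminus Y)+u$ then consists of two elements of one class, and is feasible.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Assadi} S.~Assadi. A simple $(1-\eps)$-approximation semi-streaming algorithm for maximum (weighted) matching. In \emph{SOSA}, 2024.
\bibitem{BV} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.
\bibitem{BENW} R.~Barbosa, A.~Ene, H.~L.~Nguyen, and J.~Ward. A new framework for distributed submodular maximization. In \emph{FOCS}, 2016.
\bibitem{BFLS} N.~Buchbinder, M.~Feldman, S.~Liu, and S.~Sarkar. Semi-streaming algorithms for submodular maximization under random arrival order. arXiv:2605.14296, 2026.
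\bibitem{BFNS} N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. Submodular maximization with cardinality constraints. In \emph{SODA}, 2014.
\bibitem{CCPV} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6), 2011.
\bibitem{CK} A.~Chakrabarti and S.~Kale. Submodular maximization meets streaming: matchings, matroids, and more. \emph{Math. Program.}, 154, 2015.
\bibitem{CGQ} C.~Chekuri, S.~Gupta, and K.~Quanrud. Streaming algorithms for submodular function maximization. In \emph{ICALP}, 2015.
\bibitem{Clarkson} K.~L.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.
\bibitem{FHK} M.~Feldman, C.~Harshaw, and A.~Karbasi. How do you want your greedy: simultaneous or repeated? \emph{J. Mach. Learn. Res.}, 24, 2023.
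\bibitem{FKK} M.~Feldman, A.~Karbasi, and E.~Kazemi. Do less, get more: streaming submodular maximization with subsampling. In \emph{NeurIPS}, 2018.
\bibitem{FLNSZ} M.~Feldman, P.~Liu, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. Streaming submodular maximization under matroid constraints. arXiv:2107.07183, 2021.
\bibitem{FNSZ} M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. Submodular maximization subject to matroid intersection on the fly. In \emph{ESA}, 2022.
\bibitem{FW} M.~Feldman and J.~Ward. Submodular maximization over a matroid $k$-intersection: multiplicative improvement over greedy. In \emph{ICALP}, 2026. arXiv:2602.08473.
\bibitem{FNW} M.~L.~Fisher, G.~L.~Nemhauser, and L.~A.~Wolsey. An analysis of approximations for maximizing submodular set functions---II. \emph{Math. Program. Study}, 8, 1978.
\bibitem{GW} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.}, 25, 2001.
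\bibitem{HMM} M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh. Near-optimal streaming submodular maximization over matroids. arXiv:2612.11684, 2026.
\bibitem{HMY} M.~Hajiaghayi, M.~Monemizadeh, and X.~Yang. The complexity of submodular matching in one-pass streams. arXiv:2611.35129, 2026.
\bibitem{Helgason} T.~Helgason. Aspects of the theory of hypermatroids. In \emph{Hypergraph Seminar}, Lecture Notes in Mathematics 411, 1974.
\bibitem{HKMY} C.-C.~Huang, N.~Kakimura, S.~Mauras, and Y.~Yoshida. Approximability of monotone submodular function maximization under cardinality and matroid constraints in the streaming model. arXiv:2002.05477, 2020.
\bibitem{HTW} C.-C.~Huang, T.~Thiery, and J.~Ward. Improved multi-pass streaming algorithms for submodular maximization with matroid constraints. In \emph{APPROX}, 2020.
\bibitem{HW} C.-C.~Huang and J.~Ward. FPT-algorithms for the $\ell$-matchoid problem with a coverage objective. \emph{SIAM J. Discrete Math.}, 37(2), 2023.
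\bibitem{JK} P.~M.~Jensen and B.~Korte. Complexity of matroid property algorithms. \emph{SIAM J. Comput.}, 11(1), 1982.
\bibitem{LST} E.~Lee, O.~Svensson, and T.~Thiery. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. In \emph{STOC}, 2025.
\bibitem{LSV10} J.~Lee, M.~Sviridenko, and J.~Vondr\'ak. Submodular maximization over multiple matroids via generalized exchange properties. \emph{Math. Oper. Res.}, 35(4), 2010.
\bibitem{LSV13} J.~Lee, M.~Sviridenko, and J.~Vondr\'ak. Matroid matching: the power of local search. \emph{SIAM J. Comput.}, 42(1), 2013.
\bibitem{Settling} Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. Preprint, arXiv:2612.07662, 2026.
\bibitem{ST25} N.~Singer and T.~Thiery. Better approximation for weighted $k$-matroid intersection. In \emph{STOC}, 2025.
\bibitem{ST26} N.~Singer and T.~Thiery. Submodular maximization over many matroids via ordered local search. arXiv:2607.00843, 2026.
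\end{thebibliography}

\end{document}
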